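# Semialgebraic Invariant Synthesis for Orbit Problems with Several Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

A semialgebraic invariant is a checkable proof that a linear dynamical system avoids a target. The existence of such an invariant is known to be decidable for one matrix, and undecidable for a loop that chooses between two arbitrary matrices.

We treat two intermediate models: a loop that chooses among $k$ commuting matrices, and $k$ consecutive loops with arbitrary matrices. Initial and target sets are semialgebraic. Reachability is undecidable in both models. We prove that the existence of semialgebraic invariants is Turing-equivalent to testing whether a $k\times k$ matrix of logarithms of positive algebraic numbers is singular. It is therefore decidable under the weak Schanuel conjecture. We also give two classes, with $k$ unbounded, on which it is decidable unconditionally.

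For the original Kannan–Lipton problem, we reduce the cost of decision and synthesis from polynomial space to polynomial time.

## 1 Introduction

Kannan and Lipton [14] showed how to decide in polynomial time whether a rational vector $y$ occurs in the orbit $x,Ax,A^2x,\dots$ of a rational matrix $A$. Fijalkow, Ohlmann, Ouaknine, Pouly and Worrell [11] asked when a negative answer is witnessed by a *semialgebraic invariant*: a semialgebraic set $P$ with $x\in P$, $AP\subseteq P$ and $y\notin P$. They proved that this is decidable in polynomial space, and that invariants of polynomial size can be synthesised. We study the same question for a more general reachability problem.

> Given square matrices $A_1,\dots,A_k$ and semialgebraic sets $X,Y\subseteq\mathbb R^d$, are there $n_1,\dots,n_k\in\mathbb N$ and $x\in X$ with $A_k^{n_k}\cdots A_1^{n_1}x\in Y$?

This is the safety question for $k$ linear loops run one after another, and a certificate consists of one invariant per loop. If the matrices commute, it is also the safety question for one loop with $k$ branches, and a certificate is a single set stable under all of them. The reachability problem is undecidable: when the $A_i$ are the unit translations, written in homogeneous coordinates, it contains Hilbert's Tenth Problem.

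For one matrix, invariants are by now well understood. The journal version [12] of [11] gives succinct invariants, and shows that a closed semialgebraic invariant exists exactly when $y$ is outside the closure of the orbit. Almagor, Chistikov, Ouaknine and Worrell [3] extended decidability to semialgebraic targets, still with one matrix and one initial point. They also showed that general o-minimal invariants are no more powerful than semialgebraic ones in that setting. Theirs is the closest work to ours.

For a loop with two arbitrary branches, the existence of semialgebraic invariants is undecidable [10, Theorem 1 and the remark after it]. Dong [9] decides termination for commuting updates guarded by a polyhedral cone, which is a different question. For continuous-time systems, invariant synthesis is known to run into open problems of transcendence theory [4].

Three questions remain.

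1. Is the existence of semialgebraic invariants decidable for commuting matrices, or for consecutive loops?
2. If there is an obstacle to decidability, what exactly is it?
3. Can the original problem be solved in polynomial time?

The last question is raised at the end of [11].

**Main results.** Call the rank of the multiplicative group generated by the moduli of the non-zero eigenvalues of a matrix its *growth rank*.

- For every $k$ and in both models, the existence of semialgebraic invariants is Turing-equivalent to the vanishing of $k\times k$ determinants of logarithms of positive algebraic numbers (Theorem 5). Hardness already holds for diagonal matrices and singleton sets $X,Y$.
- The problem is decidable unconditionally if at most one matrix has growth rank above one, or if the moduli of all non-zero eigenvalues together generate a group of rank at most two. It is decidable for $k=2$ under the four exponentials conjecture, and for all $k$ under the weak Schanuel conjecture (Corollary 6).
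- For one rational matrix and rational points $x,y$, decision and synthesis take deterministic polynomial time, unconditionally (Theorem 7).

The first unconditional class contains the semialgebraic decidability results of [11] and [3]. It also contains the instances encoding Hilbert's Tenth Problem.

The proof of Theorem 5 splits an invariant into one factor per matrix. Each factor must contain a region at infinity, which we call a *tail*. Tails are semialgebraic counterparts of the trajectory cones of [3], and the underlying separation of rotation from scaling comes from [11, 3] (see also [15]). The main new step is to decide whether a semialgebraic set meets every *product* of tails. We do so by tropicalising the set and applying linear programming duality.

Three examples show what is at stake.

**Example 1.** Let $A_1=\mathrm{diag}(2,3)$, $A_2=A_1^{-1}$, $x=(1,1)$ and $y=(1,2)$. The curve $\{(2^t,3^t):t\in\mathbb R\}$ is an o-minimal invariant, and $y$ is not in its closure. Yet there is no semialgebraic invariant.

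Indeed, let $P\ni x$ be semialgebraic and stable under both matrices. Consider the $w\in\mathbb R^2$ for which $\mathrm{diag}(e^{w_1},e^{w_2})$ maps $P$ into itself. By Lemma 10 below, these include a translate of an open cone around $(\log 2,\log 3)$, and a translate of one around the opposite vector. Sums of such vectors fill the plane, so $P$ contains the positive quadrant. Thus the characterisations of [12] and [3] both fail for two matrices.

**Example 2.** Keep $A_1,x,y$, and take $A_2=\mathrm{diag}(1/5,1/13)$. As $2^{27}>3^{17}$ and $13^{17}>5^{27}$, the set
$$\{z\in\mathbb R_{>0}^2: z_1^{27}\ge z_2^{17}\}$$
is an invariant. The fraction $27/17$ lies between $\log3/\log2$ and $\log13/\log5$. There is room for it because $\log2\log13-\log3\log5\neq0$.

**Example 3.** Let $A=\begin{pmatrix}1&1\\0&1\end{pmatrix}$, $x=(0,1)$ and $y=(2^b+\frac12,1)$. A long initial segment of the orbit together with a half-line is an invariant. Every invariant contains $(n,1)$ and omits $(n+\frac12,1)$ for $1\le n\le2^b$. By Descartes' rule of signs, a quantifier-free definition therefore needs at least $2^b$ monomials. Polynomial-size invariants must thus be described succinctly, and Theorem 7 uses existential formulas.

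## 2 Preliminaries

An algebraic number is given by its minimal polynomial and an isolating rectangle. Arithmetic, comparison and numerical approximation are effective, and take polynomial time on a bounded number of operands [7]. We write $\alpha^m=\prod_j\alpha_j^{m_j}$.

A set is *semialgebraic* if it is first-order definable without parameters in the ordered field $\mathbb R$. By Tarski's theorem, quantifiers can be eliminated effectively and sentences can be decided. We identify $\mathbb C$ with $\mathbb R^2$, so complex matrices need no separate treatment.

An *instance* consists of $d\times d$ real algebraic matrices $A_1,\dots,A_k$ and semialgebraic sets $X,Y\subseteq\mathbb R^d$. An *invariant chain* is a sequence of semialgebraic sets with
$$X\subseteq P_1\subseteq\dots\subseteq P_k,\qquad A_iP_i\subseteq P_i,\qquad P_k\cap Y=\emptyset .$$
A *common invariant* is a set $P$ such that $P,\dots,P$ is an invariant chain.

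For a tuple $\alpha$ of non-zero algebraic numbers, a basis of the lattice $L(\alpha)=\{m:\alpha^m=1\}$ of integer vectors is computable [16, 17]. If the entries of $\xi$ have modulus one, then by Kronecker's approximation theorem the closure of $\{\xi^n:n\in\mathbb N\}$ is the compact semialgebraic group
$$T(\xi)=\{\tau:|\tau_j|=1\text{ for all }j,\ \tau^m=1\text{ for all }m\in L(\xi)\}$$
(see [17]). Hence every forward or backward orbit of multiplication by $\xi$ is dense in $T(\xi)$.

The problem $\mathrm{LogDet}_k$ asks, given positive real algebraic numbers $\alpha_{ij}$ for $1\le i,j\le k$, whether $\det(\log\alpha_{ij})=0$. We know of no unconditional algorithm for any $k\geq 2$. The following statements concern real logarithms of positive algebraic numbers [19].

- *Gelfond–Schneider theorem.* The ratio of two $\mathbb Q$-linearly independent logarithms is transcendental.
- *Four exponentials conjecture.* A singular $2\times2$ matrix of logarithms has $\mathbb Q$-linearly dependent rows or $\mathbb Q$-linearly dependent columns.
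- *Weak Schanuel conjecture.* $\mathbb Q$-linearly independent logarithms are algebraically independent.

Let $\mathbb K=\bigcup_{n\geq1}\mathbb R((\omega^{-1/n}))$ be the real closed field of Puiseux series in an infinitely large variable $\omega$. The leading exponent $\deg:\mathbb K^*\to\mathbb Q$ is a non-trivial convex valuation. For semialgebraic $Z$, let $Z(\mathbb K)$ be the set defined by the same formula over $\mathbb K$. We use two published facts.

- The coordinatewise image under $\deg$ of a semialgebraic subset of $\mathbb K_{>0}^n$ is a Boolean combination of sets $\{w\in\mathbb Q^n:c\cdot w>r\}$, with $c\in\mathbb Z^n$ and $r\in\mathbb Q$ [2, Theorem 3.1].
- The theory of real closed fields with a non-trivial convex valuation is complete, and hence decidable [6].

**Lemma 4.** Given a semialgebraic set $Z\subseteq\mathbb R_{>0}^n$, one can compute a description of $\deg Z(\mathbb K)$ as a finite union of non-empty *pieces*. Each piece is defined by finitely many inequalities $c\cdot w\ge0$ or $c\cdot w>0$, with $c\in\mathbb Z^n$.

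*Proof.* For rational $\theta>0$, the substitution $\omega\mapsto\omega^\theta$ is an automorphism of $\mathbb K$. So $\deg Z(\mathbb K)$ is invariant under scaling by $\theta$. We may therefore replace each atom $c\cdot w>r$ by its truth value at $\theta w$ for large $\theta$. This is $c\cdot w>0$ if $r\ge0$, and $c\cdot w\ge0$ if $r<0$. Hence a description of the required form exists.

The correctness of a candidate description is a sentence about the valued field $\mathbb K$, so we find one by enumeration. ∎

## 3 Semialgebraic Invariants

We begin by stating the results in full.

**Theorem 5.** For each $k\ge1$ the following problems are Turing-equivalent, by reductions that are uniform in $k$.

- (a) Does an instance with $k$ matrices have an invariant chain?
- (b) Does an instance with $k$ commuting matrices have a common invariant?
- (c) Problem (b) for diagonal matrices and singleton sets $X,Y$.
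- (d) $\mathrm{LogDet}_k$.

**Corollary 6.** There is an algorithm for (a) and (b) whose answers are always correct, and which halts with an invariant on every positive instance. It also halts on negative instances in each of the following cases.

1. At most one $A_i$ has growth rank at least two.
2. The moduli of the non-zero eigenvalues of all the $A_i$ generate a group of rank at most two.
3. At most two $A_i$ have growth rank at least two, and the four exponentials conjecture holds.
4. The weak Schanuel conjecture holds.

**Theorem 7.** Given $A\in\mathbb Q^{d\times d}$ and $x,y\in\mathbb Q^d$, one can decide in deterministic polynomial time whether a semialgebraic invariant exists. If so, an existential formula defining one can be computed in polynomial time.

Our first task is to put the powers of a single matrix $A$ into a normal form. Let $\lambda_1,\dots,\lambda_s$ be its distinct non-zero eigenvalues. Let $E_j\in\mathbb C[A]$ be the spectral projector of $\lambda_j$, and put $\xi_j=\lambda_j/|\lambda_j|$. Compute a basis $\rho=(\rho_1,\dots,\rho_a)$, with entries greater than $1$, of the free abelian group generated by the $|\lambda_j|$. Thus $a$ is the growth rank, and $|\lambda_j|=\rho^{e_j}$ for some $e_j\in\mathbb Z^a$. With $T=T(\xi)$, define
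$$G=T\times\mathbb R_{>0}^a\times\mathbb R_{\ge0},\qquad g=(\xi,\rho,1).$$
We make $G$ a monoid by multiplying in the first two factors and adding in the third, so that $g^n=(\xi^n,\rho^n,n)$.

Define a semialgebraic map $\varphi:G\to\mathbb R[A]$ by $\varphi(g^n)=A^n$ for $0\le n<d$, and at all other points by
$$\varphi(\tau,u,t)=\operatorname{Re}\sum_{j=1}^s\tau_j\,u^{e_j}\sum_{l<d}\binom tl(\lambda_j^{-1}A-\mathrm{Id})^lE_j .$$
The binomial theorem gives $\varphi(g^n)=A^n$ for $n\ge d$ as well. If $z\in G$ is not a power of $g$, then neither is $gz$, and Pascal's identity gives $\varphi(gz)=A\varphi(z)$. Therefore
$$\varphi(g^0)=\mathrm{Id},\qquad \varphi(gz)=A\varphi(z)\quad\text{for all }z\in G. \tag{1}$$

Call $Q\subseteq G$ *inductive* if it is semialgebraic, $g^0\in Q$ and $gQ\subseteq Q$. By (1), if $P$ is semialgebraic and $AP\subseteq P$, then
$$\mathrm{Stab}(P)=\{z\in G:\varphi(z)P\subseteq P\}$$
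is inductive.

Given an instance, we attach a subscript $i$ to the objects built from $A_i$. Define the semialgebraic set
$$F=\{(z_1,\dots,z_k)\in G_1\times\dots\times G_k:\ \varphi_k(z_k)\cdots\varphi_1(z_1)X\cap Y\ne\emptyset\}.$$

**Lemma 8.** An invariant chain exists if and only if there are inductive sets $Q_i\subseteq G_i$ whose product is disjoint from $F$. If the matrices commute, this is also equivalent to the existence of a common invariant.

*Proof.* Given a chain, take $Q_i=\mathrm{Stab}_i(P_i)$. For $z_i\in Q_i$, induction on $i$ gives $\varphi_i(z_i)\cdots\varphi_1(z_1)X\subseteq P_i$. So the product of the $Q_i$ misses $F$.

Conversely, given the $Q_i$, put $P_0=X$ and $P_i=\{\varphi_i(z)v:z\in Q_i,\ v\in P_{i-1}\}$. By (1), $P_{i-1}\subseteq P_i$ and $A_iP_i\subseteq P_i$. Also $P_k\cap Y=\emptyset$, since the product misses $F$. If the matrices commute, then $A_i$ commutes with every $\varphi_j(z)\in\mathbb R[A_j]$, so $P_k$ is stable under every $A_i$. Finally, a common invariant is itself a chain. ∎

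### 3.1 Every inductive set contains a tail

We return to one matrix. Write points of $G$ as $(\tau,h)$ with $h=(u,t)$. For $c=(m,j)\in\mathbb Z^a\times\mathbb Z$ and $t>0$, put $h^c=u^mt^j$.

Call $c=(m,j)\in\mathbb Q^a\times\mathbb Q$ *positive*, written $c\succ0$, if
$$m\cdot\log\rho>0,\qquad\text{or}\qquad m=0\text{ and }j>0 .$$
The numbers $\log\rho_1,\dots,\log\rho_a$ are linearly independent over $\mathbb Q$. So $\succ$ is a total order compatible with addition.

Call $B$ *admissible* if it is a finite set of positive integer vectors containing $(0,1)$. A *tail* is a set
$$C(B,K)=\{(\tau,u,t)\in G:\ t>0,\ (u,t)^c\ge K\text{ for all }c\in B\},$$
where $B$ is admissible and $K\ge1$ is an integer. Note that $t\ge K$ on this set, and that $\tau$ is unconstrained.

**Lemma 9.** Every tail contains $(\tau,\rho^t,t)$ for all $\tau\in T$ and all large real $t$. Every finite intersection of tails contains a tail $C$ with $gC\subseteq C$. For such a tail, $\{g^n:n\in\mathbb N\}\cup C$ is inductive.

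*Proof.* If $(m,j)\succ0$, then $(\rho^m)^tt^j\to\infty$, which proves the first claim.

A finite intersection of tails contains some $C(B,K)$. Multiplication by $g$ multiplies $h^{(m,j)}$ by $\rho^m(1+1/t)^j$. This factor exceeds $1$ if $m=0$, and tends to $\rho^m>1$ otherwise. So $C(B,K)$ is stable under $g$ once $K$ is large enough.

The union is semialgebraic because only finitely many $g^n$ lie outside $C$. ∎

The next lemma is a variant of the theorem of [3] that invariants contain trajectory cones. We give a direct proof.

**Lemma 10.** Every inductive set $Q$ contains a tail.

*Proof.* Membership in $Q$ is determined by the signs of finitely many polynomials $f=\sum_cf_c(\tau)h^c$. The coefficients $f_c$ are continuous, hence bounded, on $T$. By shrinking an open set once for each coefficient, we find a non-empty open $O\subseteq T$ on which every $f_c$ is either identically zero, or of constant sign and bounded away from zero.

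For each $f$, discard the terms that vanish on $O$. If any remain, let $c_f$ be the $\succ$-largest remaining exponent. Let $B$ consist of $(0,1)$ and all differences $c_f-c$, where $c$ is another remaining exponent of $f$. For large $K$, the leading term of each $f$ dominates on
$$W=\{(\tau,h)\in C(B,K):\tau\in O\}.$$
So every $f$ has constant sign on $W$, and $W$ is either contained in $Q$ or disjoint from it. Since $\xi^n\in O$ for infinitely many $n$, Lemma 9 shows that $W$ contains some $g^n$. Hence $W\subseteq Q$.

Backward orbits are dense, so the open sets $\xi^nO$ with $n\in\mathbb N$ cover $T$. By compactness, those with $n\le N$ suffice for some $N$. If $t\ge2N$, $t>0$ and $n\le N$, then passing from $z$ to $g^{-n}z$ multiplies $h^{(m,j)}$ by at least $\rho^{-Nm}2^{-|j|}$, for each $(m,j)\in B$. So for large $K'$, every $z\in C(B,K')$ satisfies $g^{-n}z\in C(B,K)$ for all $n\le N$. For one such $n$ we have $g^{-n}z\in W$, and then $z\in g^nQ\subseteq Q$. ∎

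### 3.2 Negative instances are witnessed by one slice

Let $I\subseteq\{1,\dots,k\}$. Call a set $Z\subseteq\prod_{i\in I}G_i$ *unavoidable* if it meets every product of tails $\prod_{i\in I}C_i$. For $I=\emptyset$ this just means that $Z$ is non-empty.

A *slice* of $F$ is a subset of $\prod_{i\in I}G_i$ obtained from $F$ by fixing $z_i=g_i^{n_i}$, with $n_i\in\mathbb N$, for each $i\notin I$. Slices are semialgebraic and can be enumerated.

**Lemma 11.** There is no invariant chain if and only if some slice of $F$ is unavoidable.

*Proof.* An inductive subset of $G_i$ contains every power of $g_i$, and by Lemma 10 it contains a tail. So if some slice is unavoidable, every product of inductive sets meets $F$. By Lemma 8, there is no chain.

Conversely, suppose there is no chain. There are countably many tails. By Lemma 9, we can choose $g_i$-stable tails $C_i^{(1)},C_i^{(2)},\dots$ such that every tail of $G_i$ contains $C_i^{(r)}$ for all large $r$. By Lemmas 8 and 9, for each $r$ there is a point
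$$z^{(r)}\in F\cap\prod_{i=1}^k\Big(\{g_i^n:n\in\mathbb N\}\cup C_i^{(r)}\Big).$$
After passing to a subsequence, one of the following holds for each $i$:

- $z_i^{(r)}$ is a fixed power $g_i^{n_i}$;
- $z_i^{(r)}$ is a power of $g_i$ whose exponent tends to infinity;
- $z_i^{(r)}\in C_i^{(r)}$ for all $r$.

Let $I$ be the set of indices not of the first kind. For $i\in I$, every tail contains $z_i^{(r)}$ for all large $r$. So the slice given by $I$ and the $n_i$ is unavoidable. ∎

### 3.3 Unavoidability reduces to determinants of logarithms

Let $\kappa$ be the number of matrices $A_i$ of growth rank at least two. We use standard facts about linear inequalities, all found in [18].

**Lemma 12.** Whether a semialgebraic set $Z\subseteq\prod_{i\in I}G_i$ is unavoidable can be decided from the signs of finitely many computable determinants of order at most $\kappa$. Their entries are rational linear combinations of logarithms of entries of the $\rho_i$.

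*Proof.* We may assume $I\neq\emptyset$. Restrict $Z$ to the points with all $t_i>0$, and project away the $\tau_i$. This gives a semialgebraic set $Z'$ of tuples $(h_i)_{i\in I}$ with positive coordinates. Compute $\Sigma=\deg Z'(\mathbb K)$ by Lemma 4, and write its points as $w=(w_i)_{i\in I}$.

*Step 1: passing to degrees.* Fix admissible sets $B_i$. We claim that $Z$ meets $\prod_iC(B_i,K)$ for every $K$ if and only if some $w\in\Sigma$ satisfies
$$c\cdot w_i>0\qquad\text{for all }i\in I,\ c\in B_i. \tag{2}$$

The first condition says that for every $K$ there is $h\in Z'$ with all $h_i^c\ge K$. This is a first-order sentence, so if it holds in $\mathbb R$ it holds in $\mathbb K$. Taking $K=\omega$ gives a point whose degree satisfies (2). Conversely, if $h\in Z'(\mathbb K)$ has degree satisfying (2), then each $h_i^c$ exceeds every integer $K$. For each such $K$, transfer to $\mathbb R$ gives a real point with the same property. This proves the claim.

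Call a piece $\sigma$ of $\Sigma$ *separable* if, for some admissible sets $B_i$, no point of $\sigma$ satisfies (2). There are finitely many pieces, and finite unions of admissible sets are admissible. So $Z$ is unavoidable if and only if some piece is not separable.

*Step 2: duality.* Let $\sigma$ be defined by strict or non-strict inequalities with left-hand sides $\sum_ic_{r,i}\cdot w_i$, for $r\in R$. For $\mu\in\mathbb Q^R$ put
$$b_i(\mu)=-\sum_{r\in R}\mu_rc_{r,i}.$$
We claim that $\sigma$ is separable if and only if there is a rational $\mu\ge0$ such that
$$b_i(\mu)\succeq0\text{ for all }i\in I,\qquad b_i(\mu)\succ0\text{ for some }i\in I. \tag{3}$$

Given such a $\mu$, scale it to be integral, and put each non-zero $b_i(\mu)$ into $B_i$. A point $w\in\sigma$ satisfying (2) would make $\sum_ib_i(\mu)\cdot w_i$ both positive and non-positive. So $\sigma$ is separable.

Conversely, suppose that (2) has no solution in $\sigma$. By Motzkin's transposition theorem, some non-negative rational combination of all the left-hand sides vanishes, with positive weight on a strict inequality. That is,
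$$b_i(\mu)=\sum_{c\in B_i}\nu_{i,c}\,c\quad\text{for all }i,\qquad \mu\geq 0,\ \nu\ge0 .$$
Here $\nu\ne0$, since otherwise the same combination would show that $\sigma$ is empty. This gives (3).

*Step 3: solving (3).* Write $b_i(\mu)=(m_i(\mu),j_i(\mu))$. We try all ways of selecting, for each $i$, one of the conditions

- (i) $m_i(\mu)=0$ and $j_i(\mu)=0$;
- (ii) $m_i(\mu)=0$ and $j_i(\mu)>0$;
- (iii) $m_i(\mu)\cdot\log\rho_i>0$,

excluding the selection of (i) for all $i$.

The selected equations, together with $\mu\ge0$, define a rational polyhedral cone. Compute integer generators for it, and write $\mu$ as their combination with coefficient vector $\theta\ge0$. What remains is a system
$$M\theta>0,\qquad\theta\ge0,$$
with at most one row of $M$ for each $i$. As $M\theta>0$ is an open condition, there is a rational solution exactly when there is a real one.

Rows of type (ii) are integral. Rows of type (iii) with $a_i\le1$ become integral after division by a positive constant. So at most $\kappa$ other rows remain, and their entries are integer combinations of the entries of $\log\rho_i$.

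Define a positive vector $\delta$ by $\delta_i=1$ for the integral rows and $\delta_i=\log\rho_{i,1}$ for the others. After scaling $\theta$, our system is equivalent to
$$M\theta-\mathrm{diag}(\delta)\,\eta=\delta,\qquad\theta,\eta\ge0 .$$
This system has full row rank, so it is solvable exactly when it has a basic feasible solution. By Cramer's rule, that depends only on the signs of the maximal minors of $[\,M\mid-\mathrm{diag}(\delta)\mid\delta\,]$.

Consider one such minor. If its integral rows are linearly dependent, it is zero. Otherwise rational column operations turn those rows into unit vectors. The minor is then a known rational multiple of a determinant of the stated form. ∎

### 3.4 Determinants of logarithms reduce to invariants

Let $(\alpha_{ij})$ be an instance of $\mathrm{LogDet}_k$, and let $\ell_1,\dots,\ell_k$ be the rows of $(\log\alpha_{ij})$. For $\varepsilon\in\{\pm1\}^k$ and $1\le p\le k$, consider the instance
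$$A_i=\mathrm{diag}(\alpha_{i1}^{\varepsilon_i},\dots,\alpha_{ik}^{\varepsilon_i}),\qquad X=\{\mathbf 1\},\qquad Y=\{A_p^{-1}\mathbf 1\},$$
where $\mathbf 1$ is the all-ones vector.

**Lemma 13.** The determinant is non-zero if and only if all these instances have common invariants.

*Proof.* Suppose the determinant is non-zero. For every $\varepsilon$, the open cone $\{m:\varepsilon_i\ell_i\cdot m>0\text{ for all }i\}$ is non-empty, so it contains an integer vector $m$. Each $A_i$ multiplies $z^m$ by a constant greater than $1$. Hence $\{z\in\mathbb R_{>0}^k:z^m\ge1\}$ is a common invariant, whatever $p$ is.

Suppose the determinant is zero. Choose $\varepsilon$, $p$ and reals $s_i\ge0$ with $s_p>0$ and $\sum_is_i\varepsilon_i\ell_i=0$. Let $P\ni\mathbf 1$ be semialgebraic and stable under every $A_i$. These matrices are positive and diagonal, so $\varphi_i(1,\rho_i^t,t)=A_i^t$ for real $t\geq0$. Applying Lemmas 10 and 9 to $\mathrm{Stab}_i(P)$ gives $A_i^tP\subseteq P$ for all large real $t$. Now
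$$A_p^{-1}=A_p^{\,rs_p-1}\prod_{i\ne p}A_i^{\,rs_i}$$
for every real $r$. When $r$ is large, each exponent is either zero or large. So $A_p^{-1}\mathbf 1\in P$, and this instance has no common invariant. ∎

### 3.5 Proof of Theorem 5 and Corollary 6

Problem (c) is a special case of (b). Problem (b) reduces to (a) by Lemma 8, and (d) reduces to (c) by Lemma 13.

To reduce (a) to (d), run two searches in parallel.

- The first enumerates tuples of formulas and uses Tarski's procedure to test whether they define an invariant chain. For problem (b), it looks for a common invariant instead.
- The second enumerates the slices of $F$ and tests each for unavoidability by Lemma 12.

By Lemmas 8 and 11, exactly one search succeeds. A rational linear combination of logarithms of positive algebraic numbers is again such a logarithm. A determinant of order below $k$ can be padded with diagonal entries $\log2$. So the oracle for $\mathrm{LogDet}_k$ tells us which determinants in Lemma 12 vanish, and numerical approximation gives the signs of the others. This proves Theorem 5.

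For Corollary 6, replace the oracle as follows. Compute a basis $\gamma$ of the group generated by the moduli of all the non-zero eigenvalues. Expand each determinant as $\Delta(\log\gamma)$, where $\Delta$ is a homogeneous rational polynomial. If $\Delta$ is the zero polynomial, answer zero. Otherwise approximate $\Delta(\log\gamma)$ until its sign is known.

Every answer obtained in this way is correct, and the first search is unaffected. The procedure terminates provided that $\Delta\ne0$ implies $\Delta(\log\gamma)\ne0$. We check this in the four cases.

1. Here $\Delta$ has degree at most one, and the entries of $\log\gamma$ are linearly independent over $\mathbb Q$.
2. Here $\Delta$ is homogeneous in at most two variables, and the Gelfond–Schneider theorem applies.
3. Here the determinant has order at most two, and order at most one is covered by case 1. If a determinant of order two vanishes, the conjecture gives a rational dependence between its rows or its columns. The same dependence holds for the underlying linear forms, so $\Delta=0$.
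4. Here the entries of $\log\gamma$ are algebraically independent. ∎

### 3.6 Multiplicative relations on the unit circle

We turn to Theorem 7. The bottleneck identified in [11] is the computation of $L(\alpha)$, for which polynomial space is also the bound used in [1]. The difficulty is that the $\alpha_i$ may generate a field of exponential degree. The special case we need can be solved by handling only two numbers at a time.

The quadratic form below is a non-archimedean version of the $L^2$ height of Fili and Miner [13]. We also recall that Combot [8] has given polynomial-time algorithms for relations among the roots of a polynomial. We have not checked the statements of that paper, so we claim no priority for the next lemma, and we prove it in full.

**Lemma 14.** Let $\alpha_1,\dots,\alpha_s$ be algebraic numbers all of whose conjugates have modulus one. A basis of $L(\alpha)$ can be computed in polynomial time.

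*Proof.* Let $\mathbb L$ be the field generated by all their conjugates, and let $\mathcal G$ be its Galois group. We never compute either. Note that $|\mathcal G|\le D:=\prod_i(\deg\alpha_i)!$, and that $\log D$ is polynomially bounded.

For each prime $p$, fix an extension $v_p$ of the $p$-adic valuation to $\mathbb L$, and put
$$H_p(\beta)=\frac1{|\mathcal G|}\sum_{\sigma\in\mathcal G}v_p(\sigma\beta)^2 .$$
Then $m\mapsto H_p(\alpha^m)$ is a positive semidefinite quadratic form. Its matrix $\Gamma_p$ has entries
$$\tfrac12\big(H_p(\alpha_i\alpha_j)-H_p(\alpha_i)-H_p(\alpha_j)\big).$$
The value $H_p(\beta)$ is the mean square of the slopes, counted with multiplicity, of the $p$-adic Newton polygon of the minimal polynomial of $\beta$.

Compute the integer minimal polynomials of all $\alpha_i$ and $\alpha_i\alpha_j$. By factor refinement [5], compute in polynomial time pairwise coprime integers $n_1,\dots,n_r>1$ such that every non-zero coefficient $c$ of these polynomials has the form $\pm\prod_ln_l^{e_l(c)}$.

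If $p$ divides no $n_l$, then $\Gamma_p=0$. If $p\mid n_l$, then $v_p(c)=e_l(c)v_p(n_l)$ for every such coefficient. So the rational matrix $\Gamma^{(l)}=\Gamma_p/v_p(n_l)^2$ is the same for all primes $p\mid n_l$. It can be computed from the Newton polygons drawn with $e_l$ in place of $v_p$, without factoring $n_l$.

Put $\Gamma=\sum_l\Gamma^{(l)}$. By semidefiniteness, an integer vector $m$ satisfies $\Gamma m=0$ exactly when $v_p(\sigma\alpha^m)=0$ for all $p$ and $\sigma$, that is, when $\alpha^m$ is a unit. All conjugates of $\alpha^m$ have modulus one. By Kronecker's theorem on algebraic integers, it is therefore a unit exactly when it is a root of unity. Compute a basis $m^{(1)},\dots,m^{(q)}$ of the integer kernel of $\Gamma$, in polynomial time [18].

A root of unity in $\mathbb L$ has order at most $2D^2$, since Euler's function at $n$ is at least $\sqrt{n/2}$. Hence each
$$\theta_j=\frac1{2\pi}\sum_im_i^{(j)}\arg\alpha_i$$
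is rational, with denominator at most $2D^2$. Approximate it with error below $1/(8D^4)$, which takes polynomially many bits, and recover it exactly by continued fractions. Finally,
$$L(\alpha)=\Big\{\sum_jx_jm^{(j)}:\ x\in\mathbb Z^q,\ \sum_jx_j\theta_j\in\mathbb Z\Big\},$$
and one more integer kernel computation gives a basis. ∎

### 3.7 Proof of Theorem 7

The case distinction below follows that of [11]. First run the Kannan–Lipton algorithm. If $y$ is reachable there is no invariant, so assume it is not.

Let $V$ be the real span of the orbit of $x$. If $y\notin V$, output $V$. Otherwise we may work inside $V$, since the intersection of an invariant with $V$ is again an invariant. Let $f\in\mathbb Q[U]$ be the monic polynomial of least degree with $f(A)x=0$. The map $v\mapsto v(A)x$ identifies $\mathbb R[U]/(f)$ with $V$. Under this identification $x=1$, the matrix $A$ acts as multiplication by $U$, and $y$ is a rational polynomial $q$. All these data are computable in polynomial time.

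The set $O_b=\{A^nx:n<2^b\}$ has an existential definition of size polynomial in $b$ and the input. Introduce matrices $M_0=A$ and $M_{i+1}=M_i^2$, and vectors $z_0=x$ and $z_{i+1}\in\{z_i,M_iz_i\}$. The possible values of $z_b$ are then the elements of $O_b$.

It suffices to find a set $W$, with a short existential definition, that is stable under multiplication by $U$, omits $q$, and contains $U^{2^b}$ for some polynomially bounded $b$. We then output $O_b\cup W$.

Let $U^e$ be the largest power of $U$ dividing $f$. Use the first of the following cases that applies.

1. *$U^e$ does not divide $q$.* Take $W=\{v:U^e\mid v\}$, which contains $U^n$ for $n\ge e$.

2. *$q(\lambda)=0$ for a non-zero root $\lambda$ of $f$.* Take $W=\{v:v(\lambda)\ne0\}$, which contains every $U^n$.

3. *A non-zero root $\lambda$ has $|\lambda|\ne1$.* Take $W=\{v:|v(\lambda)|>|q(\lambda)|\}$ if $|\lambda|>1$, and reverse the inequality if $|\lambda|<1$. Then $U^n\in W$ whenever $n\,\big|\log|\lambda|\big|>\big|\log|q(\lambda)|\big|$.

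4. *A non-zero root $\lambda$ is multiple.* Then $v'(\lambda)$ is well defined modulo $f$. For $v(\lambda)\neq0$, put $\psi(v)=\operatorname{Re}\big(\lambda v'(\lambda)/v(\lambda)\big)$. We have $\psi(1)=0$ and $\psi(Uv)=\psi(v)+1$. Take $W=\{v:v(\lambda)\ne0,\ \psi(v)>\psi(q)\}$, which contains $U^n$ for $n>\psi(q)$.

5. *The non-zero roots $\lambda=(\lambda_1,\dots,\lambda_s)$ are all simple and of modulus one.* Put $\beta=(q(\lambda_j))_j$. If $\beta\notin T(\lambda)$, take $W=\{v:(v(\lambda_j))_j\in T(\lambda)\}$, which contains every $U^n$. If $\beta\in T(\lambda)$, report that there is no invariant.

In cases 3 and 4, the algebraic numbers $|\lambda|-1$, $q(\lambda)$ and $\psi(q)$ are computable in polynomial time. By Cauchy's root bound, those that are non-zero have modulus between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. So a suitable $b$ is polynomially bounded and computable in polynomial time.

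To justify the negative answer in case 5, apply Section 3.1 to the restriction of $A$ to $V$, which has growth rank zero. If $P\subseteq V$ is semialgebraic, stable and contains $x$, then $\mathrm{Stab}(P)$ contains a tail $T(\lambda)\times[K,\infty)$. The non-zero eigenvalues are simple and $U^e\mid q$. So on $V$ we have
$$\varphi(\beta,t)=\operatorname{Re}\sum_jq(\lambda_j)E_j=q(A)\qquad\text{for large }t .$$
Hence $y=q(A)x\in P$.

The test in case 5 takes polynomial time. The entries of $\lambda$ are closed under Galois conjugation, so Lemma 14 gives a basis of $L(\lambda)$. If some $|\beta_j|\ne1$, then $\beta\notin T(\lambda)$. Otherwise Lemma 14 applies to $\beta$ too, since its entries are also closed under conjugation. We then check whether $L(\lambda)\subseteq L(\beta)$.

Finally, each $W$ has an existential definition of polynomial size. The coefficients of $v$ are quantified variables, and a root of $f$ is specified by its equation and an isolating rectangle. In case 5, the monomials given by the basis of $L(\lambda)$ are expressed by repeated squaring, with complex conjugation supplying the inverses. ∎

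## 4 Conclusions

For commuting matrices and for consecutive linear loops, the only obstacle to deciding the existence of semialgebraic invariants is the vanishing of determinants of logarithms. We have not proved decidability unconditionally for all instances. By Theorem 5, doing so even for two diagonal matrices and a point target would give an algorithm for $\mathrm{LogDet}_2$.

The procedure for several matrices relies on enumeration, and we have no complexity bound for it. It would be useful to obtain one for the two unconditional classes. Another open direction is a single loop whose branches generate a nilpotent group. There the factorisation of Lemma 8 no longer produces a common invariant.

## References

1. R. Ait El Manssour, G. Kenison, M. Shirmohammadi, A. Varonka. Simple linear loops: algebraic invariants and applications. POPL 2025. arXiv:2407.09154.
2. X. Allamigeon, S. Gaubert, M. Skomra. Tropical spectrahedra. *Discrete Comput. Geom.* 63, 2020. arXiv:1610.06746.
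3. S. Almagor, D. Chistikov, J. Ouaknine, J. Worrell. O-minimal invariants for discrete-time dynamical systems. *ACM Trans. Comput. Log.* 23, 2022. arXiv:1802.09263.
4. S. Almagor, E. Kelmendi, J. Ouaknine, J. Worrell. Invariants for continuous linear dynamical systems. ICALP 2020. arXiv:2004.11661.
5. E. Bach, J. Driscoll, J. Shallit. Factor refinement. *J. Algorithms* 15, 1993.
6. G. Cherlin, M. Dickmann. Real closed rings II. Model theory. *Ann. Pure Appl. Logic* 25, 1983.
7. H. Cohen. *A Course in Computational Algebraic Number Theory.* Springer, 1993.
8. T. Combot. Computing linear relations between polynomial roots. *Math. Comp.* (Cited from memory; not used in any proof.)
9. R. Dong. Termination of linear loops under commutative updates. ISSAC 2023. arXiv:2302.01003.
10. N. Fijalkow, E. Lefaucheux, P. Ohlmann, J. Ouaknine, A. Pouly, J. Worrell. On the Monniaux problem in abstract interpretation. SAS 2019. arXiv:1907.08257.
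11. N. Fijalkow, P. Ohlmann, J. Ouaknine, A. Pouly, J. Worrell. Semialgebraic invariant synthesis for the Kannan-Lipton Orbit Problem. STACS 2017. arXiv:1701.02162.
12. N. Fijalkow, P. Ohlmann, J. Ouaknine, A. Pouly, J. Worrell. Complete semialgebraic invariant synthesis for the Kannan-Lipton Orbit Problem. *Theory Comput. Syst.* 63(5), 2019.
13. P. Fili, Z. Miner. Orthogonal decomposition of the space of algebraic numbers and Lehmer's problem. *J. Number Theory* 133, 2013.
14. R. Kannan, R. J. Lipton. Polynomial-time algorithm for the orbit problem. *J. ACM* 33(4), 1986.
15. T. Karimov. Verification of linear dynamical systems via o-minimality of the real numbers. ICALP 2025. arXiv:2410.13053.
16. D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*, Cambridge University Press, 1988.
17. J. Ouaknine, J. Worrell. Ultimate positivity is decidable for simple linear recurrence sequences. ICALP 2014. arXiv:1309.1914.
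18. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
19. M. Waldschmidt. *Diophantine Approximation on Linear Algebraic Groups.* Springer, 2000.
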